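\documentclass[10pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{theorem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\newenvironment{proof}[1]{\begin{trivlist} \item[] {\em Proof of #1:}}{\hfill $\Box$ \end{trivlist}}

\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\la}{\lambda}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\epsilon}

\title{A Short Proof of Beck's Theorem on the Level Sets of the First Eigenfunction of a Two Dimensional Schr\"odinger Operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Beck showed that two length scales $L_1$ and $L_2$ govern the level sets of the first Dirichlet eigenfunction of $-\Delta+V$ on a convex planar domain, for a class of convex potentials $V$. We give a short proof of this theorem, and of the eigenvalue estimate behind it, which applies to every convex potential. The main step is to build a test function from the eigenfunctions of just two cross-sections.
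\end{abstract}

\section{Introduction}

This paper concerns the operator
\begin{align*}
\mathcal{L} = -\Delta + V(x,y)
\end{align*}
with Dirichlet boundary conditions on a convex domain $\Om\subset\R^2$, where $V$ is convex. Let $\la$ be its first eigenvalue and $u$ the positive first eigenfunction with $\max u=1$. By a theorem of Brascamp and Lieb, \cite{BL}, the sets
\begin{align*}
W_c = \{(x,y)\in\Om : u(x,y)\geq c\}, \qquad 0<c<1,
\end{align*}
are convex, and the problem is to read off their size and orientation from $\Om$ and $V$.

For constant $V$ the answer comes from the work of Jerison, \cite{J}, and Grieser and Jerison, \cite{GJ}, who compare $\mathcal{L}$ with an ordinary differential operator whose potential is the first eigenvalue of the cross-sections of $\Om$. Beck, \cite{B1}, solved the problem when $V^{-1/2}$ is concave. The difficulty there is that the eigenfunctions of the cross-sections are no longer explicit. Our purpose is to give a much shorter proof of his result. We begin with the definitions needed to state it.

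\begin{defn}[The Domain And The Potential] \label{def:V}
The set $\Om\subset\R^2$ is non-empty, bounded, open and convex. The function $V:\Om\to\R$ is convex, with $\inf_\Om V=1$.
\end{defn}

This includes all the domains and potentials of \cite{B1}. Since $V$ may be unbounded near $\pa\Om$, a test function $f$ is called admissible if $f\in H^1_0(\Om)$ and $\int Vf^2<\infty$, and likewise on an interval. By standard elliptic theory, $u$ lies in $C^2(\Om)\cap C(\overline{\Om})$ and vanishes on $\pa\Om$.

\begin{defn}[The Length Scale $L_1$] \label{def:L1}
$L_1$ is the largest number $\ell$ for which the set $\{V\leq 1+\ell^{-2}\}$ contains an open disc of radius $\ell$. We write $\tilde{L}_1$ for the diameter of $\{V\leq 1+L_1^{-2}\}$, and choose the axes so that this set has its least width in the $y$-direction.
\end{defn}

For $x$ in the projection $P$ of $\Om$ onto the $x$-axis, let $\Om(x)=\{y:(x,y)\in\Om\}$. Let $\mu(x)$ be the first Dirichlet eigenvalue of
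\begin{align*}
\mathcal{L}(x) = -\frac{d^2}{dy^2}+V(x,y)
\end{align*}
on $\Om(x)$, and put $\mu^*=\inf_P\mu(x)$.

\begin{defn}[The Length Scale $L_2$] \label{def:L2}
$L_2$ is the largest number $\ell$ for which $\mu(x)\leq\mu^*+\ell^{-2}$ on an open interval of length $\ell$. We fix such an interval $I$, of length $L_2$.
\end{defn}

\begin{rem}
The letter $C$ stands for positive absolute constants, and two quantities are comparable if their ratio lies between $C^{-1}$ and $C$. In \cite{B1}, $L_2$ is simply set equal to $L_1$ when $\tilde{L}_1$ is comparable to $L_1$. Proposition \ref{prop:scales} gives $L_1/4\leq L_2\leq C\tilde{L}_1$, so the theorems below hold under either convention.
\end{rem}

For the potentials considered in \cite{B1}, the following are the two theorems of that paper.

\begin{thm} \label{thm:shape}
Let $\Om$, $V$, $L_1$, $L_2$ and the axes be as above, and let $0<c_1<c<1-c_1$. There is an ellipse $E$, with major axis in the $x$-direction and of length comparable to $L_2$, and minor axis in the $y$-direction and of length comparable to $L_1$, such that $E\subset W_c$ and a dilate of $E$ about its centre by a bounded factor contains $W_c$. The constants depend only on $c_1$.
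\end{thm}

\begin{thm} \label{thm:eigenvalue}
Let $\mu_{\mathcal{A}}$ be the first Dirichlet eigenvalue of $\mathcal{A}=-\frac{d^2}{dx^2}+\mu(x)$ on $P$. Then
\begin{align*}
\mu_{\mathcal{A}} \leq \la \leq \mu_{\mathcal{A}}+CL_2^{-2}.
\end{align*}
\end{thm}

The longest part of \cite{B1} is the upper bound on $\la$. The test function used there is a cut-off in $x$ times the first eigenfunction of $\mathcal{L}(x)$. Its $x$-derivative is estimated by variation of parameters, a dyadic decomposition according to the size of $\pa_yV$, and an analysis at the moving boundary. In later work on the Laplacian, \cite{B2}, Beck instead dilates the eigenfunction of a single cross-section. This is simpler, but it only yields the error corresponding to the smallest possible value of $L_2$.

We take the eigenfunctions of two cross-sections and join them by the infimal convolution of their negative logarithms. Colesanti, \cite{Co}, used this interpolation to prove the Brunn--Minkowski inequality for the first eigenvalue, and Bryan, Clutterbuck and Rankin, \cite{BCR}, have applied it with a convex potential. The fact that it produces a subsolution on each intermediate cross-section comes from those arguments. What we add is to treat the interpolation parameter as the space variable $x$, and to observe that convexity bounds the $x$-derivative of the interpolant pointwise by its $y$-derivative. This is inequality \eqref{eqn:key} below. Neither $V$, $\mu(x)$ nor $\pa\Om$ is ever differentiated in $x$.

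The passage from the eigenvalue to the level sets is also shorter. As in \cite{B1} and \cite{B2}, the eigenvalue estimate controls the derivatives of $u$ in $L^2$, and as in \cite{B2}, log concavity compares $\int u^2$ with the area of a superlevel set. Chebyshev's inequality and the area of a triangle then replace the Carleman-type inequality and the comparison functions of \cite{B1}.

Beyond the basic properties of first eigenfunctions, we use two classical results, both of which are also used in \cite{B1}.

\begin{thm}[Brascamp and Lieb, Theorem 6.1 in \cite{BL}] \label{thm:BL}
On a bounded, open, convex subset of $\R^n$, the positive first Dirichlet eigenfunction of a Schr\"odinger operator with a convex potential is log concave.
\end{thm}

\begin{thm}[John, \cite{Jo}] \label{thm:John}
A planar convex body contains an ellipse whose dilate by a factor $2$ about its centre contains the body. In particular, the least width of the body is at most four times its inner radius.
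\end{thm}

The paper is arranged as follows. In Section \ref{sec:scales} we rescale the problem and record the elementary properties of $L_1$ and $L_2$. In Section \ref{sec:la} we construct the test function and prove Theorem \ref{thm:eigenvalue}. Section \ref{sec:L2} converts this into three integral estimates for $u$, and in Section \ref{sec:shape} we deduce Theorem \ref{thm:shape} from them.

\section{The Length Scales $L_1$ And $L_2$} \label{sec:scales}

The following standard fact will be applied to $V$, to $\mu(x)$ and to $-\log u$. We write $|S|$ for the Lebesgue measure of $S$.

\begin{lem} \label{lem:dilate}
Let $g$ be convex and bounded below on a convex subset of $\R^n$, and for $\delta>0$ let $S_\delta=\{g\leq\inf g+\delta\}$. If $z_0\in S_{\delta/2}$ and $s\geq1$, then
\begin{align*}
S_{s\delta}\subset z_0+2s(S_\delta-z_0), \qquad\text{and so}\qquad |S_{s\delta}|\leq(2s)^n|S_\delta|.
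\end{align*}
\end{lem}
\begin{proof}{Lemma \ref{lem:dilate}}
If $z\in S_{s\delta}$, then by convexity the value of $g-\inf g$ at $z_0+(z-z_0)/(2s)$ is at most $\delta/2+s\delta/(2s)=\delta$.
\end{proof}

Replace $\Om$ by $L_1^{-1}\Om$ and $V$ by $L_1^2(V(L_1x,L_1y)-1)$. This divides all lengths by $L_1$ and turns each eigenvalue $\nu$ into $L_1^2(\nu-1)$, so it is enough to prove both theorems for the rescaled problem. After a translation, we therefore assume \emph{for the rest of the paper} that
\begin{align*}
\inf_\Om V=0, \qquad V(0,0)\leq\tfrac12, \qquad L_1=1.
\end{align*}
The last condition now means that $1$ is the largest $\ell$ for which $\{V\leq\ell^{-2}\}$ contains an open disc of radius $\ell$.

\begin{prop} \label{prop:scales}
We have $\tfrac14\leq L_2\leq C\tilde{L}_1$. Moreover,
\begin{align}
|y| &\leq C\big(1+V(x,y)\big) && \text{for } (x,y)\in\Om, \label{eqn:growth}\\
\mu(x) &\leq \mu^*+L_2^{-2}\leq 27 && \text{for } x\in I. \label{eqn:27}
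\end{align}
\end{prop}
\begin{proof}{Proposition \ref{prop:scales}}
The set $\{V\leq\tfrac14\}$ contains no disc of radius $2$, so by Lemma \ref{lem:dilate} the inner radius of $\{V\leq1\}$ is at most $16$. By Theorem \ref{thm:John} and the choice of axes, we have $|y|\leq64$ and $|x|\leq\tilde{L}_1$ on $\{V\leq1\}$. Lemma \ref{lem:dilate}, with $z_0=(0,0)$, $\delta=1$ and $s=1+V(x,y)$, now gives \eqref{eqn:growth}, and also
\begin{align} \label{eqn:xgrowth}
|x|\leq2\tilde{L}_1\big(1+V(x,y)\big).
\end{align}
Since $\{V\leq1\}$ contains a unit square with sides parallel to the axes, we have $0\leq\mu^*\leq\mu(x)\leq1+\pi^2<11$ on an interval of length $1$. Hence $L_2\geq\tfrac14$, and \eqref{eqn:27} follows. Finally, for $x\in I$ we have $\inf_yV(x,y)\leq\mu(x)\leq27$, and so $|x|\leq56\tilde{L}_1$ by \eqref{eqn:xgrowth}. Thus $L_2\leq C\tilde{L}_1$.
\end{proof}

\section{The Estimate For The First Eigenvalue $\la$} \label{sec:la}

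The lower bound in Theorem \ref{thm:eigenvalue} is proved as in \cite{B1}. Extend $u$ by zero, and use $u(x,\cdot)$ as a test function for $\mathcal{L}(x)$, and then $u(\cdot,y)$ as a test function for $\mathcal{A}$. This gives
\begin{align} \label{eqn:slice}
\la\int_\Om u^2=\int_\Om\big(u_x^2+u_y^2+Vu^2\big)\geq\int_\Om\big(u_x^2+\mu(x)u^2\big)\geq\mu_{\mathcal{A}}\int_\Om u^2.
\end{align}
Since $\mu^*\leq\mu_{\mathcal{A}}$, the upper bound is a consequence of the next proposition, which occupies the rest of this section.

\begin{prop}[Upper bound on $\la$] \label{prop:upper}
We have $\la\leq\mu^*+CL_2^{-2}$.
\end{prop}

\subsection{Interpolating Between Two Cross-Sections}

Fix any $x_0<x_1$ in $P$. For $i=0,1$, let $\psi_i=e^{-w_i}$ be the positive first eigenfunction of $\mathcal{L}(x_i)$ with maximum $1$, attained at $\eta_i$. The function $w_i$ is $C^2$ and non-negative, vanishes at $\eta_i$, and tends to $\infty$ at both ends of $\Om(x_i)$. It is convex by Theorem \ref{thm:BL}, and the eigenfunction equation reads
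\begin{align} \label{eqn:riccati}
w_i''=(w_i')^2+\mu(x_i)-V(x_i,y).
\end{align}
We want to use the slope of $w_i$ as a coordinate. The strict convexity needed for this is well known, and we check it using an energy that also appears in \cite{GJ} and \cite{B1}.

\begin{lem} \label{lem:strict}
We have $w_i''>0$, and $w_i'$ is a $C^1$ diffeomorphism from $\Om(x_i)$ onto $\R$.
\end{lem}
\begin{proof}{Lemma \ref{lem:strict}}
The function $\mathcal{E}=\psi_i^2w_i''=(\psi_i')^2+(\mu(x_i)-V)\psi_i^2$ is non-negative and locally Lipschitz, with $\mathcal{E}'=-V_y\psi_i^2$ almost everywhere. As $V$ is convex, $\mathcal{E}$ is first non-decreasing and then non-increasing (either part may be empty). If it vanished at a point, it would therefore vanish from that point to one end of $\Om(x_i)$. Then $w_i$ would be affine there, and could not tend to $\infty$. So $w_i''>0$. Since $w_i$ tends to $\infty$ at both ends of a bounded interval, $w_i'$ is unbounded above and below.
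\end{proof}

\begin{defn}[The Interpolant $F$] \label{def:F}
Let $y_i=y_i(p)$ be the point where $w_i'=p$. For $0<t<1$ and $p\in\R$, set
\begin{align*}
(x,y)=(1-t)(x_0,y_0)+t(x_1,y_1), \qquad w(x,y)=(1-t)w_0(y_0)+tw_1(y_1).
\end{align*}
We then define
\begin{align*}
F=e^{-w}, \qquad m(x)=(1-t)\mu(x_0)+t\mu(x_1), \qquad \chi(x)=\min\{x-x_0,\,x_1-x\}.
\end{align*}
\end{defn}

Since $y_i'(p)=1/w_i''(y_i)>0$, the pair $(t,p)$ is a $C^1$ coordinate system on the open trapezoid $T\subset\Om$ spanned by the two cross-sections. We write $T(x)$ for the cross-section of $T$ at $x$. The function $F(x,\cdot)$ has maximum $1$, attained at $p=0$, and $F\to0$ as $|p|\to\infty$, uniformly in $t$.

\begin{lem} \label{lem:pointwise}
The functions $F$ and $F_y$ are $C^1$ in $T$, with $F_y=-pF$, and
\begin{align}
-F_{yy}+VF &\leq m(x)F, \label{eqn:sub}\\
\chi(x)|F_x| &\leq \big(|y|+|\eta_0|+|\eta_1|\big)|F_y|. \label{eqn:key}
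\end{align}
\end{lem}
\begin{proof}{Lemma \ref{lem:pointwise}}
Differentiating the formulas for $y$ and $w$, and using $w_i'(y_i)=p$, we find that
\begin{align} \label{eqn:dw}
\mathrm{d}w=p\ud y+\big(w_1(y_1)-w_0(y_0)-p(y_1-y_0)\big)\ud t.
\end{align}
In particular $w_y=p$, which gives the first assertions. The inequality between the harmonic and arithmetic means, followed by \eqref{eqn:riccati} and the convexity of $V$, shows that
\begin{align*}
w_{yy}=\left(\frac{1-t}{w_0''(y_0)}+\frac{t}{w_1''(y_1)}\right)^{-1}\leq(1-t)w_0''(y_0)+tw_1''(y_1)\leq p^2+m(x)-V(x,y).
\end{align*}
Since $-F_{yy}=(w_{yy}-p^2)F$, this is \eqref{eqn:sub}.

Next, $w_i$ is convex and vanishes at $\eta_i$, so $w_i(y_i)\leq p(y_i-\eta_i)$. The coefficient of $\mathrm{d}t$ in \eqref{eqn:dw} is $(x_1-x_0)w_x$. Multiplying it by $t$ for $i=0$ and by $t-1$ for $i=1$, and using $w\geq0$, we obtain
\begin{align*}
(x-x_i)w_x=w-w_i(y_i)-p(y-y_i)\geq-p(y-\eta_i).
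\end{align*}
As $x-x_0$ and $x-x_1$ have opposite signs, the left hand side is non-positive for at least one $i$. For that $i$ we get $\chi(x)|w_x|\leq|y-\eta_i||w_y|$, and multiplying by $F$ proves \eqref{eqn:key}.
\end{proof}

\begin{lem} \label{lem:energy}
For each $x\in(x_0,x_1)$,
\begin{align}
\int_{T(x)}\big(F_y^2+VF^2\big)\ud y &\leq m(x)\int_{T(x)}F^2\ud y, \label{eqn:energy}\\
\int_{T(x)}y^2\big(F_y^2+VF^2\big)\ud y &\leq \int_{T(x)}\big(1+m(x)y^2\big)F^2\ud y. \label{eqn:weighted}
\end{align}
\end{lem}
\begin{proof}{Lemma \ref{lem:energy}}
Let $\rho(y)$ be $1$ or $y^2$. Multiplying \eqref{eqn:sub} by $\rho F$ and integrating by parts over $[a,b]\subset T(x)$ gives
\begin{align*}
\int_a^b\rho\big(F_y^2+VF^2\big)\ud y\leq\int_a^b\big(\tfrac12\rho''+m(x)\rho\big)F^2\ud y-\Big[p\rho F^2\Big]_a^b-\Big[\tfrac12\rho'F^2\Big]_a^b.
\end{align*}
Let $a$ and $b$ tend to the ends of $T(x)$. Eventually $p<0$ at $a$ and $p>0$ at $b$, so the first bracket is non-negative and can be dropped. The second bracket tends to $0$.
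\end{proof}

As a by-product we recover a convexity property that goes back to Brascamp and Lieb, and which we will need in Section \ref{sec:L2}.

\begin{cor} \label{cor:convex}
The function $\mu(x)$ is convex on $P$.
\end{cor}
\begin{proof}{Corollary \ref{cor:convex}}
By \eqref{eqn:energy}, $F(x,\cdot)$ extended by zero is admissible for $\mathcal{L}(x)$, with Rayleigh quotient at most $m(x)$. So $\mu(x)\leq m(x)$, and $x_0$, $x_1$ were arbitrary.
\end{proof}

\subsection{The Test Function}

\begin{proof}{Proposition \ref{prop:upper}}
Take $x_0,x_1\in I$ with $x_1-x_0=L_2/2$, and let $f=\chi(x)F$ in $T$ and $f=0$ elsewhere. By \eqref{eqn:27}, $m(x)\leq\mu^*+L_2^{-2}\leq27$.

We first check that $N(x)=\int_{T(x)}F^2\ud y$ is comparable to $1$. Since $F^2$ rises from $0$ to $1$ on $T(x)$, the Cauchy--Schwarz inequality and \eqref{eqn:energy} give
\begin{align*}
1\leq2\int_{T(x)}F|F_y|\ud y\leq2\sqrt{27}\,N(x).
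\end{align*}
Also $\int_{T(x)}VF^2\ud y\leq27N(x)$, so at least half of $N(x)$ comes from the set where $V\leq54$. There $|y|\leq C$ by \eqref{eqn:growth}, and as $F\leq1$ we get $N(x)\leq C$.

We now estimate $f_x$. By \eqref{eqn:growth}, $y^2(m(x)-V)\leq C$, since this expression is positive only where $V\leq27$. Lemma \ref{lem:energy} therefore gives
\begin{align*}
\int_{T(x)}(1+y^2)F_y^2\ud y\leq CN(x)\leq C.
\end{align*}
Evaluating \eqref{eqn:riccati} at $\eta_i$ shows that $V(x_i,\eta_i)\leq\mu(x_i)\leq27$, and so $|\eta_i|\leq C$. Thus \eqref{eqn:key} yields $|f_x|\leq F+C(1+|y|)|F_y|$ almost everywhere in $T$. Integrating in $y$ and then in $x$, we conclude that
\begin{align} \label{eqn:three}
\int_Tf_x^2\leq CL_2, \qquad \int_Tf^2\geq C^{-1}L_2^3, \qquad \int_T\big(f_y^2+Vf^2\big)\leq\big(\mu^*+L_2^{-2}\big)\int_Tf^2,
\end{align}
where the last inequality comes from \eqref{eqn:energy}.

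Finally, $f$ is admissible. Indeed, for $\eps>0$ the set $\{f\geq\eps\}$ is a compact subset of $T$, because on it $p$ is bounded and $t$ stays away from $0$ and $1$. So the functions $(f-\eps)_+$ are Lipschitz with compact support in $\Om$, and by \eqref{eqn:three} they converge to $f$ in $H^1$ as $\eps\to0$. By \eqref{eqn:three} again, the Rayleigh quotient of $f$ is at most $\mu^*+CL_2^{-2}$.
\end{proof}

Theorem \ref{thm:eigenvalue} is now proved.

\section{$L^2(\Om)$ Estimates For The Eigenfunction $u$} \label{sec:L2}

Apart from log concavity, the following three inequalities are all that we will need to know about $u$.

\begin{prop} \label{prop:L2}
Let $M=\int_\Om u^2$. Then
\begin{align*}
\int_\Om u_x^2\leq CL_2^{-2}M, \qquad \int_\Om u_y^2\leq CM, \qquad M\leq CL_2.
\end{align*}
\end{prop}
\begin{proof}{Proposition \ref{prop:L2}}
By Propositions \ref{prop:upper} and \ref{prop:scales}, $\la-\mu^*\leq CL_2^{-2}$ and $\la\leq C$. So \eqref{eqn:slice} gives
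\begin{align*}
\int_\Om\big(u_x^2+(\mu(x)-\mu^*)u^2\big)\leq CL_2^{-2}M, \qquad \int_\Om\big(u_y^2+Vu^2\big)\leq CM.
\end{align*}
Every term on the left is non-negative, and the two derivative estimates follow. By Chebyshev's inequality, there is also an absolute constant $K\geq1$ such that at least half of $M$ comes from the set
\begin{align*}
G=\{(x,y)\in\Om:\ \mu(x)\leq\mu^*+KL_2^{-2},\ V(x,y)\leq K\}.
\end{align*}
On $G$ we have $|y|\leq C$, by \eqref{eqn:growth}. The set $\{x:\mu(x)\leq\mu^*+(2L_2)^{-2}\}$ is an interval by Corollary \ref{cor:convex}, and its length is less than $2L_2$ by the maximality of $L_2$. Applying Lemma \ref{lem:dilate} to $\mu(x)$ with $s=4K$, we see that the projection of $G$ onto the $x$-axis has length at most $CL_2$. Since $u\leq1$, it follows that $M\leq2|G|\leq CL_2$.
\end{proof}

\section{The Shape Of The Sets $W_c$} \label{sec:shape}

In this section the constants may depend on $c_1$. By Theorem \ref{thm:BL}, $W_c$ is a compact, convex subset of $\Om$, whose boundary is the level set $\{u=c\}$. We first show that it has a long chord in each coordinate direction.

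\begin{prop} \label{prop:chords}
Let $\alpha$ and $\beta$ be the lengths of the longest horizontal and vertical chords of $W_c$. Then $\alpha\geq C^{-1}L_2$ and $\beta\geq C^{-1}$.
\end{prop}
\begin{proof}{Proposition \ref{prop:chords}}
Apply Lemma \ref{lem:dilate} to $g=-\log u$ with $\delta=-\tfrac12\log c$, so that $S_{j\delta}=\{u^2\geq c^j\}$ and $S_\delta=W_{\sqrt{c}}$. Splitting $\Om$ into the sets where $c^j<u^2\leq c^{j-1}$, we obtain
\begin{align*}
M\leq\sum_{j\geq1}c^{j-1}(2j)^2|W_{\sqrt{c}}|\leq C|W_{\sqrt{c}}|\leq C\int_{W_c}(u-c)^2.
\end{align*}
The last step holds because $u-c\geq\sqrt{c}-c\geq C^{-1}$ on $W_{\sqrt{c}}$. The function $u-c$ vanishes at both ends of every chord of $W_c$. So the one dimensional Poincar\'e inequality on the horizontal chords, together with Proposition \ref{prop:L2}, gives
\begin{align*}
M\leq C\alpha^2\int_\Om u_x^2\leq C\alpha^2L_2^{-2}M.
\end{align*}
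Using the vertical chords instead gives $M\leq C\beta^2\int_\Om u_y^2\leq C\beta^2M$.
\end{proof}

\begin{proof}{Theorem \ref{thm:shape}}
Let $A$ and $B$ be the lengths of the projections of $W_c$ onto the $x$ and $y$-axes. Joining a longest horizontal chord to a highest and a lowest point of $W_c$ produces two non-overlapping triangles in $W_c$ (one possibly degenerate), of total area $\alpha B/2$. In the same way, $|W_c|\geq\beta A/2$. On the other hand, Proposition \ref{prop:L2} gives $|W_c|\leq c^{-2}M\leq CL_2$. By Proposition \ref{prop:chords}, therefore,
\begin{align} \label{eqn:projections}
A\leq CL_2, \qquad B\leq C.
\end{align}
Now let $z$ run over a longest horizontal chord and $z'$ over a longest vertical chord. The midpoints $(z+z')/2$ lie in $W_c$, and fill a rectangle with horizontal side $\alpha/2$ and vertical side $\beta/2$. By Proposition \ref{prop:chords}, for some $\kappa>0$ depending only on $c_1$, this rectangle contains an ellipse $E$ with semi-axes $\kappa L_2$ in the $x$-direction and $\kappa/4$ in the $y$-direction. The first of these is the major one, because $L_2\geq\tfrac14$. By \eqref{eqn:projections}, a dilate of $E$ about its centre by a bounded factor contains $W_c$. Undoing the rescaling of Section \ref{sec:scales} multiplies all lengths by $L_1$, and gives the theorem.
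\end{proof}

\end{document}
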